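\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\nas}{\nabla^s}
\newcommand{\pa}{\partial}
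\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tm}{T_{max}}
\allowdisplaybreaks

\begin{document}
\title{Partial regularity and the size of hotspots\\ in three-dimensional thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the classical Kelvin-Voigt system of nonlinear thermoviscoelasticity, with inertia and constant material parameters, in bounded three-dimensional domains. For smooth initial data of any size we construct a global solution which is smooth for all times outside a closed set of material points of Lebesgue measure zero. The temperature carries no defect measure. At every instant the interior singular set has one-dimensional Hausdorff measure at most a fixed multiple of the initial energy, and after a finite time it is absent from any given compact subset of the body. In particular, if a strong solution blows up, then its interior hotspots form a set of finite length. The proof rests on an $\eps$-regularity criterion which needs neither a bound for the viscous dissipation nor integrability of the energy flux.\\[5pt]
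{\bf Key words:} thermoviscoelasticity; partial regularity; blow-up set; large data\\
{\bf MSC 2020:} 74F05 (primary); 35B65, 35B44, 74H30, 74H35 (secondary)
\end{abstract}

\section{Introduction}

Whether viscous heating can drive the temperature of a vibrating solid to infinity is a basic question of thermoviscoelasticity. For one-dimensional models with temperature-independent viscosity it was answered in the negative by Dafermos and Hsiao (\cite{Daf}, \cite{DH}). Recently Winkler \cite{W1} showed that such hotspots do form in a model with scalar displacement if viscosity and stiffness grow fast enough with temperature. That model has no conserved energy, and the argument gives no information on the size of the blow-up set.

The present paper addresses the question for the classical, energy-conserving model of a three-dimensional body,
\begin{equation}\label{0}
\left\{\begin{array}{ll}
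u_{tt}=\dv\big(\D:\nas u_t+\C:\nas u-\Theta\B\big), & x\in\Om,\ t>0,\\[1mm]
\kappa\Theta_t=D\Delta\Theta+\langle\D:\nas u_t,\nas u_t\rangle-\Theta\langle\B,\nas u_t\rangle, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \frac{\pa\Theta}{\pa\nu}=0, & x\in\pa\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x),\quad\Theta(x,0)=\Theta_0(x),\quad & x\in\Om,
\end{array}\right.
\end{equation}
where $u$ takes values in $\R^3$ and $\nas$ is the symmetric gradient. Global smooth solutions exist for small data (\cite{Shi}). Large-data theories long required a modified constitutive law: weak solutions were obtained when the heat capacity $\kappa$ grows like a power of $\Theta$ or the thermal stress saturates (\cite{Rou}, \cite{BG}), and regular solutions when $\kappa$ is proportional to $\Theta$ (\cite{PZ}).

For constant $\kappa$, the first global large-data result is again due to Winkler \cite{W2}. In three dimensions his solutions have temperatures that are only known to be integrable, they satisfy the heat equation as a family of inequalities, and their momentum balance may contain a defect measure, which is ruled out there if $\kappa(\Theta)\to\infty$ as $\Theta\to\infty$. Fricke \cite{Fri} has added pointwise lower bounds for $\Theta$. To our knowledge it has been open whether a large solution can be smooth, or have bounded temperature, on any open set after the first possible singular time.

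The difficulty is visible in the scaling. Up to the elastic term, (\ref{0}) is invariant under $(u_t,\Theta)\mapsto(ru_t,r^2\Theta)(rx,r^2t)$, so the conserved energy
\[
\F(t):=\frac12\io|u_t|^2+\frac12\io\langle\C:\nas u,\nas u\rangle+\kappa\io\Theta,\qquad\F_0:=\F(0),
\]
is supercritical to the same degree as for the three-dimensional Navier-Stokes equations. For the latter one has the partial regularity theory of Scheffer \cite{Sch} and of Caffarelli, Kohn and Nirenberg \cite{CKN} (see \cite{Con} for incompressible heat-conducting fluids). Both of its foundations are missing here. Thermal expansion converts heat back into motion, so no bound for $\int\!\!\int|\na u_t|^2$ is available. Moreover, the energy flux $\Theta\B u_t$ is not known to be integrable, so a local energy inequality cannot even be stated for the solutions at hand.

\head{Main results.}
We show that a partial regularity theory holds nonetheless. Throughout, $\Om\subset\R^3$ is a bounded domain with smooth boundary, and we assume that
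\begin{equation}\label{mat}
\left\{\begin{array}{l}
\kappa>0\mbox{ and }D>0,\quad\B\in\R^{3\times3}_{sym}\mbox{ is invertible, and}\\[1mm]
\D\mbox{ and }\C\mbox{ are symmetric positive definite linear maps on }\R^{3\times3}_{sym},
\end{array}\right.
\end{equation}
which includes isotropic materials with nonzero thermal expansion, and that
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,u_{0t}\in C^\infty(\bom;\R^3)\mbox{ vanish on }\pa\Om,\mbox{ and}\\[1mm]
\Theta_0\in C^\infty(\bom)\mbox{ is positive in $\bom$ with }\frac{\pa\Theta_0}{\pa\nu}=0\mbox{ on }\pa\Om.
\end{array}\right.
\end{equation}
We call a solution {\em strong} on $[0,T]$ if $u\in W^{1,p}((0,T);W_0^{1,p}(\Om))$ and $0\le\Theta\in W^{2,1}_p(\Om\times(0,T))$ for all $p<\infty$. The local theory is standard.

\begin{prop}\label{prop_loc}
Assume (\ref{mat}) and (\ref{init}). Then there are $\tm\in(0,\infty]$ and a unique solution of (\ref{0}) which is strong on $[0,T]$ for all $T<\tm$, such that either $\tm=\infty$ or $\Theta$ is unbounded in $\Om\times(0,\tm)$.
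\end{prop}

\head{Global solutions which are smooth at almost every material point.}
For $z=(x,t)$ let $Q_r(z):=B_r(x)\times(t-r^2,t+r^2)$. We write $\mathcal P^3(S)=0$ if $S$ can be covered by cylinders $Q_{r_j}(z_j)$ with $\sum r_j^3$ arbitrarily small. (In this parabolic sense, space-time has dimension five.)

\begin{theo}\label{theo1}
Assume (\ref{mat}). Then there is $C=C(\kappa,D,\D,\C,\B)>0$ with the following property. For any initial data satisfying (\ref{init}), the solution from Proposition \ref{prop_loc} extends to a global integrable solution $(u,\Theta)$ of (\ref{0}) in the sense of Definition \ref{dw}, and there is a relatively closed set $S\subset\Om\times(0,\infty)$ such that:
\begin{itemize}
\item[i)] $\mathcal P^3(S)=0$, and
\begin{equation}\label{length}
\mathcal H^1\big(\{x\in\Om\mid(x,t)\in S\}\big)\le C\F_0\qquad\mbox{for every }t>0.
\end{equation}
\item[ii)] For each compact $\Om'\subset\Om$, the set $S\cap(\Om'\times(0,\infty))$ is compact.
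\item[iii)] Every $z\in S$ satisfies $\limsup_{r\to0}r^{-3}\int_{Q_r(z)}\Theta\ge\frac1C$.
\item[iv)] $\Theta$ belongs to $L^{8/3}_{loc}$ outside $S$. If $x\in\Om$, $T>0$ and the segment $\{x\}\times[0,T]$ does not meet $S$, then $u$ and $\Theta$ are of class $C^\infty$ and solve both equations in (\ref{0}) classically in a neighborhood of this segment in $\Om\times[0,\infty)$.
\end{itemize}
In particular, the projection $\Sigma$ of $S$ to $\Om$ is relatively closed and has Lebesgue measure zero, and $(u,\Theta)$ is a smooth classical solution in $(\Om\setminus\Sigma)\times[0,\infty)$.
\end{theo}

Integrable solutions are those solutions in the sense of \cite{W2} whose defect measure vanishes, so already their existence is new in this setting. Whole segments appear in iv) because the Kelvin-Voigt law does not smooth a strain that has once become singular.

\head{The hotspot set has finite length.}
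For strong solutions we obtain a statement which refers to no generalized solution concept.

\begin{theo}\label{theo2}
Assume (\ref{mat}) and (\ref{init}), and suppose that $\tm<\infty$. Then, with $C$ as in Theorem \ref{theo1},
\[
\mathcal H^1\Big(\Big\{x\in\Om\ \Big|\ \limsup_{y\to x,\ t\nearrow\tm}\Theta(y,t)=\infty\Big\}\Big)\le C\F_0.
\]
\end{theo}

\head{Idea of the proof.}
The core is Proposition \ref{prop_eps}, by which smallness of $r^{-3}\int_{Q_r(z)}\Theta$ at one scale, together with mild growth at larger scales, implies regularity near $z$. Without control of the energy flux, one has to exclude that a thin and very hot pulse enters $Q_r(z)$ at high speed. We show that such a pulse would leave too much heat behind.

To this end we descend through the scales at each point until the above quantity first exceeds a small threshold $\lam$. In Section \ref{sect3} the momentum balance and the viscous heating are used to prove that down to this scale $\Theta$ cannot concentrate, and hence is almost a supersolution of the heat equation. It follows in Section \ref{sect4} that each stopping cylinder of radius $\rho$ emits an amount of heat of order $\lam\rho$, whereas the mechanical energy exchanged with its surroundings is only of order $\lam^2\rho$. The radii of the stopping cylinders therefore have a small weighted sum, and these cylinders cannot connect $z$ with the exterior of $Q_{2r}(z)$.

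\head{Remark.}
i) We do not decide whether $S$ can be nonempty, and we make no claim on regularity at $\pa\Om$.

ii) The argument is specific to low dimensions. In $\R^n$ the emitted heat would be of order $\lam\rho^{n-2}$, which controls the length $\rho$ only if $n\le3$.

iii) Several tools are borrowed. The inequality $\Theta_t\ge\Delta\Theta-c\Theta^2$ is the usual source of lower bounds for the temperature (see, e.g., \cite{Fri}). Lemma \ref{lem_comp} is a quantitative relative of the capacity theory of Baras and Pierre \cite{BP} for the corresponding equation. We also use Hedberg's method of optimizing a radius (\cite{Hed}), barriers of Keller-Osserman type, and a partition of unity in the style of Harvey and Polking (\cite{HP}).

\section{Approximation and localization}\label{sect2}

Multiplying $t$ by $D/\kappa$ and $\Theta$ by $\kappa^3/D^2$ turns (\ref{0}) into the same problem with $\kappa=D=1$ and with positive multiples of $\D,\C$ and $\B$. From now on we therefore let $\kappa=D=1$. We write $H:=\pa_t-\Delta$ and
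\[
q(\xi,E):=\langle\D:E,E\rangle-\xi\langle\B,E\rangle,\qquad\xi\ge0,\ E\in\R^{3\times3}_{sym},
\]
and fix $c_0\ge1$ such that
\begin{equation}\label{q}
\tfrac1{c_0}|E|^2-c_0\xi^2\le q(\xi,E)\le c_0(|E|^2+\xi^2).
\end{equation}
The following is the solution concept of \cite[Definition 2.1 ii)]{W2} in the present setting.

\begin{defi}\label{dw}
Let $u\in L^\infty((0,\infty);W_0^{1,2}(\Om))$ and $0\le\Theta\in L^\infty((0,\infty);L^1(\Om))$ be such that $u_t\in L^\infty((0,\infty);L^2(\Om))$, $\nas u_t\in L^1_{loc}(\bom\times[0,\infty))$, and $\na\phi_0(\Theta)\in L^2_{loc}(\bom\times[0,\infty))$ for all $\phi_0\in C^1([0,\infty))$ with bounded support. Then $(u,\Theta)$ is an {\em integrable solution} of (\ref{0}) if
\begin{itemize}
\item[a)] the first equation in (\ref{0}), with its initial conditions, holds weakly for all test functions in $C_0^\infty(\Om\times[0,\infty);\R^3)$;
\item[b)] $\F(t)\le\F_0$ for a.e.\ $t>0$;
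\item[c)] for all nondecreasing concave $\phi$ with $\phi'\in C_0^\infty([0,\infty))$ and all $0\le\vp\in C_0^\infty(\bom\times[0,\infty))$,
\begin{align*}
&-\int_0^\infty\!\!\io\phi(\Theta)\vp_t-\io\phi(\Theta_0)\vp(\cdot,0)+\int_0^\infty\!\!\io\na\phi(\Theta)\cdot\na\vp\\
&\hspace{30mm}\ge\int_0^\infty\!\!\io\big\{\phi'(\Theta)q(\Theta,\nas u_t)-\phi''(\Theta)|\na\Theta|^2\big\}\vp.
\end{align*}
\end{itemize}
\end{defi}

\subsection{A regularized problem. Proof of Proposition \ref{prop_loc}}

We switch off heating at high temperatures. For $M>0$ let
\[
F_M(\xi,E):=q(\xi,E)-\min\big\{(\tfrac\xi M-1)_+,1\big\}\,q(\xi,E)_+,
\]
so that
\begin{equation}\label{F}
-c_0\xi^2\le F_M\le q,\qquad F_M=q\ \mbox{ for }\xi\le M,\qquad F_M\le0\ \mbox{ for }\xi\ge2M.
\end{equation}
By $(\ref{0})_M$ we mean (\ref{0}) with the second equation replaced by $H\Theta=F_M(\Theta,\nas u_t)$.

We use the following linear estimate. Let $2\le p<\infty$. The Dirichlet problem for $y_{tt}=\dv(\D:\nas y_t+\C:\nas y+f)+f_0$, with smooth initial data vanishing on $\pa\Om$, is uniquely solvable, and with norms taken over $\Om\times(0,T)$,
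\begin{equation}\label{lin}
\|\na y_t\|_{L^p}\le C(p,T)\big\{\|f\|_{L^p}+\|f_0\|_{L^p}+\|y(\cdot,0)\|_{C^1(\bom)}+\|y_t(\cdot,0)\|_{C^1(\bom)}\big\}.
\end{equation}
For $\C=0$ this is the $L^p$ theory of strongly parabolic systems in divergence form (\cite{DK}). The elastic term is a Volterra perturbation and is handled by Gronwall's lemma.

\begin{lem}\label{lem_app}
For each integer $M>\|\Theta_0\|_{L^\infty(\Om)}$, problem $(\ref{0})_M$ has a unique global strong solution $(u_M,\Theta_M)$. It satisfies $0<\Theta_M\le2M$, its energy never exceeds $\F_0$, and with $v_M:=u_{Mt}$ and constants independent of $M$ we have
\begin{equation}\label{ent}
\int_0^\infty\!\!\io\Big\{|\na\ln\Theta_M|^2+\frac{|\nas v_M|^2}{\Theta_M}\Big\}\le C
\end{equation}
and
\begin{equation}\label{L6}
\|\na u_M(\cdot,t)\|_{L^6(\Om)}\le C(T)M^{7/10}\qquad\mbox{for }t\le T.
\end{equation}
Moreover, $(\ln\Theta_M)_M$ is relatively compact in $L^2(\Om\times(0,T))$ for every $T>0$.
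\end{lem}
\proof
Given $\vartheta\in C^0(\bom\times[0,T])$, put $\hat\vartheta:=\min\{\vartheta_+,2M\}$, solve the first equation with $\hat\vartheta$ in place of $\Theta$, and then solve $H\Theta=F_M(\hat\vartheta,\nas u_t)$. By (\ref{lin}), $\|\na u_t\|_{L^p}\le C(p,T)M$ for all $p$, and so $\Theta\in W_p^{2,1}$. For two inputs, (\ref{lin}) and H\"older's inequality bound the difference of the heat sources in $L^3(\Om\times(0,t))$ by $C(M,T)\|\vartheta_1-\vartheta_2\|_{L^6(\Om\times(0,t))}$. As $3>\frac52$, the same quantity bounds $\|\Theta_1-\Theta_2\|_{L^\infty(\Om\times(0,t))}$. Thus some power of the map $\vartheta\mapsto\Theta$ is a contraction. For the fixed point, (\ref{F}) and comparison give
\begin{equation}\label{low}
\big((\min\Theta_0)^{-1}+c_0t\big)^{-1}\le\Theta_M\le2M.
\end{equation}
Let $s_M:=(q-F_M)(\Theta_M,\nas v_M)\ge0$. Testing the first equation by $v_M$ shows that the energy at time $t$ equals $\F_0-\int_0^t\io s_M$. Interpolating $\na u_M$ between $L^2$ and $L^{42}$ now yields (\ref{L6}). Next,
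\[
H\ln\Theta_M=|\na\ln\Theta_M|^2+\frac{\langle\D:\nas v_M,\nas v_M\rangle}{\Theta_M}-\dv(\B v_M)-\frac{s_M}{\Theta_M}.
\]
Since $s_M$ vanishes where $\Theta_M\le M$ and has integral at most $\F_0$, integration gives (\ref{ent}). Together with (\ref{low}) this bounds $\ln\Theta_M$ in $L^2((0,T);W^{1,2}(\Om))$ and its time derivative in $L^1((0,T);(W^{2,2}(\Om))^*)$, so that the Aubin-Lions lemma applies (\cite{Sim}).
\qed

\proofof{Proposition \ref{prop_loc}}
By uniqueness, a strong solution of (\ref{0}) coincides with $(u_M,\Theta_M)$ as long as either temperature is at most $M$. We let $\tm$ be the supremum over $M$ of the first times at which $\max\Theta_M(\cdot,t)$ reaches $M$.
\qed

\subsection{A scale-invariant local setting}

The cylinders $Q_r(z)$ are the balls of the metric $d(z,z'):=\max\{|x-x'|,|t-t'|^{1/2}\}$ on $\R^4$, and we write $Q_r:=Q_r(0)$. By $L^aL^b$ we denote the mixed space with exponent $a$ in time and $b$ in space. The maximal operator $\M$ associated with $d$ is of weak type $(1,1)$ and is bounded on $L^aL^b$ for $1<a,b<\infty$ (\cite{FS}).

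Let $\Gamma$ be the heat kernel. Then $0\le\Gamma(z)\le Cd(z,0)^{-3}$, and $\Gamma\in L^aL^b$ locally if $\frac2a+\frac3b>3$. If $\vp\ge0$ is continuous in $Q_{2r}(z)$ and $H\vp\le\mu$ there with a nonnegative measure $\mu$, then
\begin{equation}\label{rep}
\vp\le\Gamma*(\mu|_{Q_{2r}(z)})+Cr^{-5}\int_{Q_{2r}(z)}\vp\qquad\mbox{a.e.\ in }Q_r(z).
\end{equation}
This follows on convolving $H(\chi\vp)=\chi H\vp+(\chi_t+\Delta\chi)\vp-2\dv(\vp\na\chi)$ with $\Gamma$, where $\chi$ is a cut-off function equal to $1$ on $Q_{3r/2}(z)$.

By a {\em $c$-supersolution} we mean a function $\vp$ which is locally the minimum of finitely many nonnegative functions $\vp_j\in\bigcap_{p<\infty}W_p^{2,1}$ with $H\vp_j\ge-c\vp_j^2$. By Kato's inequality, $H\vp+c\vp^2$ then is a nonnegative measure.

Let $\mathcal G$ be the fundamental matrix of $\pa_t-\dv(\D:\nas\,\cdot\,)$. It vanishes for $t<0$ and satisfies $|\na^j\mathcal G(z)|\le C_jd(z,0)^{-3-j}$ (\cite{Eid}), and $f\mapsto\na(\mathcal G*\dv f)$ is bounded on $L^aL^b(\R^4)$ for $1<a,b<\infty$ (\cite{DHP}). The velocity generated by a temperature $\Theta$ is
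\[
\K\Theta:=-\mathcal G*\dv(\Theta\B).
\]
For $\Theta\ge0$ we set
\[
\delta(z,r):=r^{-3}\int_{Q_r(z)}\Theta\qquad\mbox{and}\qquad\Phi(z,r):=\sup_{R\ge r}\Big(\frac rR\Big)^{1/2}\delta(z,R).
\]
Summing over dyadic shells, we see that $\Theta^{out}:=\Theta\one_{\R^4\setminus Q_{3r/2}(z)}$ satisfies
\begin{equation}\label{tail}
r|\K\Theta^{out}|+r^2|\na\K\Theta^{out}|\le C\Phi(z,r)\qquad\mbox{in }Q_r(z).
\end{equation}
Our local analysis will use only the following properties of the approximate solutions.

\begin{defi}\label{dc}
Let $U$ be a cylinder and $M>0$. An {\em $M$-configuration} in $U$ consists of a measurable $\Theta:\R^4\to[0,2M]$ with bounded support, a vector field $v$ and a symmetric matrix field $h$ such that $\Theta\in W_p^{2,1}(U)$ and $v,\na v,h\in L^p(U)$ for all $p<\infty$, that
\begin{equation}\label{conf}
v_t=\dv(\D:\nas v+h-\Theta\B)\quad\mbox{and}\quad H\Theta=F_M(\Theta,\nas v)\qquad\mbox{in }U,
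\end{equation}
and that $w:=v-\K\Theta$ satisfies
\begin{equation}\label{w6}
\int_Q|\na w|^6\le M^{7/2}\qquad\mbox{for all cylinders $Q\subset U$ of radius }M^{-1/2}.
\end{equation}
We put $\omega(U):=\|\na w\|_{L^8L^2(U)}+\|w\|_{L^8L^6(U)}+\|h\|_{L^8L^2(U)}$, and omit $M$ when its value is irrelevant.
\end{defi}

{\em Rescaling} $Q_r(x_0,t_0)$ to $Q_1$ means passing to $(r^2\Theta,rv,r^2h)(x_0+rx,t_0+r^2t)$. This gives an $r^2M$-configuration, leaves $\delta$ and $\Phi$ invariant, and multiplies $\omega$ by $r^{1/4}$. The next lemma therefore says that elasticity and boundary effects are negligible on small scales.

\begin{lem}\label{lem_loc}
For $R_0\in(0,1]$ there is $C(R_0,\F_0)>0$ such that if $U:=Q_{2R_0}(z)\subset\Om\times(0,\infty)$, then for all sufficiently large $M$ the triple $(\Theta_M\one_U,v_M,\C:\nas u_M)$ is an $M$-configuration in $Q_{R_0}(z)$ with $\omega(Q_{R_0}(z))\le C(R_0,\F_0)$.
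\end{lem}
\proof
Write $w=w_1+w_2$ with $w_1:=\mathcal G*\dv(h\one_U)$. Then $w_{2t}=\dv(\D:\nas w_2)$ in $U$, and $\|w_2\|_{L^1(U)}$ is bounded in terms of $\F_0$. By interior estimates, $w_2$ and $\na w_2$ are bounded in $Q_{R_0}(z)$ in terms of $R_0$ and $\F_0$. Sobolev's inequality gives $\|w_1\|_{L^8L^6}\le C\|\na w_1\|_{L^8L^2}\le C\|h\|_{L^8L^2(U)}\le C\F_0^{1/2}$. Finally, by (\ref{L6}) we have $\|\na w_1\|_{L^{24}L^6}=O(M^{7/10})$, so the integral in (\ref{w6}) is $O(M^{-3/4+21/5})=o(M^{7/2})$.
\qed

In Sections \ref{sect3} and \ref{sect4}, positive constants $c$ and $C$ depend only on $\D$ and $\B$ unless indicated otherwise.

\section{Absence of heat concentration}\label{sect3}

The stress feels the mass of $\Theta$, while heat conduction only transmits information on truncations of $\Theta$. The aim of this section is to compare the two.

\subsection{Two mechanisms which spread heat}

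First, heat located on a set of parabolic dimension two cannot be absorbed by the term $-c_0\Theta^2$.

\begin{lem}\label{lem_comp}
There are $c_1>0$ and $C>0$ with the following property. Consider a configuration in $Q_2$, and let $g\ge0$ be bounded and measurable, vanish outside $Q_{3/2}$, and satisfy $\int_{Q_\rho(z)}g\le A\rho^2$ for all $z$ and $\rho$. If $K>0$ and $K^2A\|g\|_{L^1}\le c_1$, then
\[
\int_{\{\Theta\ge K\Gamma*g\}}g\le\frac CK\int_{Q_2}\min\{\Theta,1\}.
\]
\end{lem}
\proof
Let $f:=Kg\one_{\{\Theta\ge K\Gamma*g\}}$. Solve $HP=f$ and $H\tilde P=c_0P^2$ in $Q_2$ with zero values on the parabolic boundary, so that $\tilde P\ge0$ and $0\le P\le\Gamma*f\le K\Gamma*g$. Where $Y:=P-\tilde P-\Theta$ is positive we have $\Theta<P$, hence $f=0$ and $HY\le-c_0P^2+c_0\Theta^2\le0$. Testing by $Y_+$ gives $Y\le0$, and thus $\min\{\Theta,1\}\ge P-P^2-\tilde P$.

The solution of $-\vp_t-\Delta\vp=1$ in $Q_2$ with zero lateral and terminal values is bounded, and is bounded below by a positive constant on $Q_{3/2}$. Testing by it, we obtain
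\[
\int_{Q_2}\min\{\Theta,1\}\ge c\|f\|_{L^1}-C\int_{\R^4}(\Gamma*f)^2.
\]
Now $\int\Gamma(y-z)\Gamma(y-z')\,dy\le Cd(z,z')^{-1}$, and for every $z$,
\[
\int\frac{g(z')}{d(z,z')}\,dz'\le\inf_{\rho>0}\Big\{CA\rho+\frac{\|g\|_{L^1}}\rho\Big\}\le C\sqrt{A\|g\|_{L^1}}.
\]
Hence $\int(\Gamma*f)^2\le C\sqrt{c_1}\,\|f\|_{L^1}$, and the claim follows if $c_1$ is small.
\qed

Second, heat which is more concentrated than this deforms its surroundings and thereby warms them by friction.

\begin{lem}\label{lem_hot}
There is $L\ge10$ with the following property. If a configuration in $Q_L$ satisfies $\omega(Q_L)\le L^{-1/4}$, $m:=\int_{Q_1}\Theta\ge1$ and
\begin{equation}\label{hot1}
\int_{Q_R}\Theta\le mR^2\max\{1,R/L\}^{3/2}\qquad\mbox{for all }R\ge1,
\end{equation}
then $|\{\Theta>\frac1L\}\cap Q_L|\ge\frac1L$.
\end{lem}
\proof
Otherwise, for each integer $n\ge10$ there is a counterexample $(\Theta_n,v_n,h_n)$ with $L=n$ and parameters $m_n$ and $M_n$. In particular, $\min\{\Theta_n,1\}\to0$ in $L^1_{loc}(\R^4)$. Since $\na\mathcal G\in L^{6/5}_{loc}$, (\ref{hot1}) and (\ref{tail}) show that $v_n/m_n$ is bounded in $L^{6/5}_{loc}(\R^4)$. Along a subsequence, $v_n/m_n\rightharpoonup V$ in this space and $\Theta_n/m_n$ converges vaguely to a measure $\mu$, where
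\begin{equation}\label{hot2}
V_t=\dv(\D:\nas V)-\B\na\mu,\qquad\mu(\overline{Q_1})\ge1,\qquad\mu(Q_R)\le R^2\ \mbox{ for }R\ge1.
\end{equation}

We claim that $\nas V=0$. As $2M_n|Q_1|\ge m_n\ge1$, we have $M_n\ge2b$ with $b:=\frac1{40}$. Let $\phi(\xi):=\int_0^\xi(2b-\sigma)_+^2\,d\sigma$. By (\ref{q}) and (\ref{F}),
\[
H\phi(\Theta_n)\ge c\big(|\nas v_n|^2+|\na\Theta_n|^2\big)\one_{\{\Theta_n<b\}}-C\min\{\Theta_n,1\}.
\]
Testing by cut-off functions, we find that $e_n:=|\nas v_n|\one_{\{\Theta_n<b\}}$, $\vartheta_n:=\min\{\Theta_n,b\}$ and $\na\vartheta_n$ all tend to zero in $L^2_{loc}$. Fix $y\in\R^3$. Then
\[
\sup_{s\in[0,1]}\vartheta_n(x+sy,t)\le\int_0^1\big(\vartheta_n+|y||\na\vartheta_n|\big)(x+sy,t)\,ds\to0\qquad\mbox{in }L^1_{loc}(\R^4).
\]
For a.e.\ $(x,t)$ at which this supremum is less than $b$, we have
\[
\big|y\cdot\big(v_n(x+y,t)-v_n(x,t)\big)\big|\le|y|^2\int_0^1e_n(x+sy,t)\,ds.
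\]
So the left side tends to zero locally in measure. After division by $m_n\ge1$ it is also bounded in $L^{6/5}_{loc}$, whence $y\cdot(V(\cdot+y,\cdot)-V)=0$. As $y$ was arbitrary, $\nas V=0$.

Consequently all second spatial derivatives of $V$ vanish. Since $\B$ is invertible, (\ref{hot2}) shows that all third spatial derivatives of $\mu$ vanish. If $0\le\vp\in C_0^\infty(\R)$ equals $1$ on $[-1,1]$, then $\int\vp(t)\,\mu(\cdot,dt)$ thus is a nonnegative polynomial whose integral over $B_R$ is $O(R^2)$. It must be zero, which contradicts $\mu(\overline{Q_1})\ge1$.
\qed

\subsection{A uniform integrability estimate}

The two mechanisms complement each other.

\begin{lem}\label{lem_ui}
For $\Lambda\ge1$ there is $C(\Lambda)>0$ with the following property. Consider a configuration in $Q_2$ with $\omega(Q_2)\le1$ and $\Phi(0,1)\le\Lambda$, and let $m:=\int_{Q_1}\Theta$ and $\ell:=\int_{Q_2}\min\{\Theta,1\}$. Then for all $\tau>0$ and all $K>0$ with $K^2m\le1/C(\Lambda)$,
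\begin{equation}\label{ui}
\int_{Q_1}(\Theta-\tau)_+\le C(\Lambda)\Big\{\ell^2+\frac\ell K+\tau^{-1/2}(Km)^{3/2}\Big\}.
\end{equation}
\end{lem}
\proof
Put $A:=48L^2\Lambda$. Let $E$ be the set of all $z\in Q_1$ for which $\int_{Q_r(z)}\Theta\ge Ar^2$ with some $r\in(0,1]$, and let $r(z)$ be the largest such $r$. Since $\int_{Q_2}\Theta<12\Lambda$, we have $r(z)<\frac1{2L}$, with equality in the defining condition. Since $\Theta$ is bounded, $\inf_E r(z)>0$. Vitali's lemma gives finitely many disjoint cylinders $Q_{r_j}(z_j)$, $r_j=r(z_j)$, whose fivefold enlargements cover $E$. Hence
\begin{equation}\label{ui1}
\int_E\Theta\le25A\sigma,\qquad\sigma:=\sum_jr_j^2.
\end{equation}

For $\rho\ge r_j$ we have $\int_{Q_\rho(z_j)}\Theta\le A\rho^2\max\{1,\rho\}^{3/2}$. After rescaling $Q_{r_j}(z_j)$ to $Q_1$, Lemma \ref{lem_hot} therefore applies with mass $A/r_j$. It provides sets $E_j\subset Q_{Lr_j}(z_j)\subset Q_{3/2}$ such that
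\[
|E_j|\ge\frac{r_j^5}L\qquad\mbox{and}\qquad\Theta>\frac1{Lr_j^2}\quad\mbox{on }E_j.
\]
Let $g:=\sum_jr_j^2|E_j|^{-1}\one_{E_j}$, so that $\|g\|_{L^1}=\sigma$. We claim that $\int_{Q_\rho(z)}g\le C\rho^2$ for all $z$ and $\rho$. Consider the indices for which $E_j$ meets $Q_\rho(z)$. If $j_0$ is one of those with $r_j\le\rho$, then the cylinders $Q_{r_j}(z_j)$ of all these lie in $Q_{(2L+3)\rho}(z_{j_0})\cap Q_2$, which carries mass at most $A(2L+3)^2\rho^2$. So their squared radii sum to at most $C\rho^2$. Among those with $r_j>\rho$, boundedly many belong to each dyadic range of radii, and each contributes at most $C\rho^5r_j^{-3}$. This proves the claim.

It follows that $\int_{Q_\rho(z)}\Gamma*g\le C\rho^4$, and so $|E_j\cap\{\Theta<K_1\Gamma*g\}|\le CK_1r_j^6$ for any $K_1>0$. If $\sigma>0$, take $K_1:=c\sigma^{-1/2}$ with small $c$. Since $r_j\le\sigma^{1/2}$, the last measure is at most $\frac12|E_j|$, and Lemma \ref{lem_comp} gives $\frac\sigma2\le C\ell\sigma^{1/2}$. Thus
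\begin{equation}\label{ui2}
\sigma\le C\ell^2.
\end{equation}

Finally, $\tilde g:=\Theta\one_{Q_1\setminus E}$ satisfies $\int_{Q_\rho(z)}\tilde g\le4A\rho^2$ for all $z$ and $\rho$, and $\|\tilde g\|_{L^1}\le m$. If $4K^2Am\le c_1$, then Lemma \ref{lem_comp} and $\Gamma\in L^{3/2}_{loc}$ yield
\[
\int_{Q_1\setminus E}(\Theta-\tau)_+\le\frac{C\ell}K+\int_{Q_1}(K\Gamma*\tilde g-\tau)_+\le\frac{C\ell}K+C\tau^{-1/2}(Km)^{3/2}.
\]
With (\ref{ui1}) and (\ref{ui2}) this gives (\ref{ui}).
\qed

For small temperatures, truncation at a fixed multiple of the mean thus loses little mass.

\begin{lem}\label{lem_ui2}
For each $\eta>0$ there are $K(\eta)>0$ and $\lam(\eta)>0$ such that every configuration in $Q_2$ with $\omega(Q_2)\le1$ and $\Phi(0,1)\le\lam\le\lam(\eta)$ satisfies $\int_{Q_1}(\Theta-K(\eta)\lam)_+\le\eta\lam$.
\end{lem}
\proof
Use (\ref{ui}) with $\Lambda=1$, $m\le\lam$, $\ell\le12\lam$ and $\tau=K^5\lam$. For $K^2\lam\le c$ its right side is at most $C\lam(\lam+K^{-1})$. Choose first $K$ large and then $\lam(\eta)$ small.
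\qed

\section{An $\eps$-regularity criterion}\label{sect4}

This section proves the following statement. Its exponent $\frac83$ exceeds the scale-invariant value $\frac52$.

\begin{prop}\label{prop_eps}
There is $\eps>0$ such that if $M\ge1$, then every $M$-configuration in $Q_{100}$ with
\begin{equation}\label{small}
\Phi(0,1)\le\eps\qquad\mbox{and}\qquad\omega(Q_{100})\le\eps
\end{equation}
satisfies $\|\Theta\|_{L^{8/3}(Q_{1/16})}\le1$.
\end{prop}

We fix such a configuration. Small parameters $\theta\le\frac14$, $\eta$, $\lam\le\frac14$ and $\eps\le\lam^2$ will be chosen in this order, independently of the configuration.

\subsection{Heat emission by stopping cylinders}

Let $r_k:=\theta^k$ for $k\ge0$, and
\[
Z_k:=\big\{z\in Q_{50}\ \big|\ \delta(z,r_l)\le\lam\mbox{ for }0\le l\le k,\ \ \delta(z,r_{k+1})>\lam\big\},\qquad Z:=\bigcup_kZ_k.
\]
We take $\eps$ so small that (\ref{small}) implies $\delta(z,r)\le\lam$ for $z\in Q_{50}$ and $\theta\lam\le r\le1$. Then $Z_k$ is empty unless $r_k<\lam$. Since $\Theta$ is bounded, $Z_k$ is also empty for large $k$. By construction and (\ref{small}), for $r\le50$ we have
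\begin{equation}\label{dens}
\Phi(z,r)\le C\theta^{-3}\lam\qquad\mbox{if }z\in Q_{50}\setminus Z,\quad\mbox{or if }z\in Z_k\mbox{ and }r\ge\tfrac12r_k.
\end{equation}
Let $\{z_i\}_{i\in I_k}$ be a maximal subset of $Z_k$ with mutual distances at least $r_k$, the index sets being disjoint, and put $\rho_i:=r_k$ for $i\in I_k$. The finitely many cylinders $Q_{\rho_i}(z_i)$ cover $Z$. We write
\[
[\psi]_\rho:=\sup\big\{|\psi|+\rho|\na\psi|+\rho^2|\na^2\psi|+\rho^2|\psi_t|\big\}.
\]
Each of these cylinders is a net source of heat, whatever happens on smaller scales inside it.

\begin{lem}\label{lem_emit}
Let $\theta$ be sufficiently small and $\eta>0$. There is $K_0=K_0(\theta)$ such that if $\lam$ is small in terms of $\theta$ and $\eta$, then for all $i$,
\begin{equation}\label{emit1}
\int_{Q_{\rho_i}(z_i)}\min\{\Theta,K_0\lam\rho_i^{-2}\}\ge\tfrac12\theta^3\lam\rho_i^3,
\end{equation}
and for all $0\le\psi\in C_0^\infty(Q_{7\rho_i}(z_i))$,
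\begin{equation}\label{emit2}
\int\psi H\Theta\ge\lam\rho_i\Big\{c\theta\inf_{Q_{\rho_i}(z_i)}\psi-\eta[\psi]_{\rho_i}\Big\}.
\end{equation}
\end{lem}
\proof
Rescale $Q_{\rho_i}(z_i)$ to $Q_1$, so that $\int_{Q_1}\Theta\le\lam$ and $\int_{Q_\theta}\Theta>\theta^3\lam$. Let $0<\eta'\le\frac12\theta^3$. By (\ref{dens}) and Lemma \ref{lem_ui2}, used at scale $7$, there is $K'=K'(\theta,\eta')$ such that for small $\lam$ the function $\vp:=\min\{\Theta,K'\lam\}$ satisfies $\int_{Q_7}(\Theta-\vp)\le\eta'\lam$. The choice $\eta'=\frac12\theta^3$ proves (\ref{emit1}).

For general $\eta'$, the measure $\mu:=H\vp+c_0\vp^2$ is nonnegative, and (\ref{rep}) with $r=\frac12$ gives
\[
\tfrac12\theta^3\lam\le\int_{Q_\theta}\vp\le C\theta^2\mu(Q_1)+C\theta^5\lam.
\]
For small $\theta$ we infer that $\mu(Q_1)\ge c\theta\lam$. Therefore
\begin{align*}
\int\psi H\Theta&=\int\psi\,d\mu-c_0\int\psi\vp^2-\int(\Theta-\vp)(\psi_t+\Delta\psi)\\
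&\ge c\theta\lam\inf_{Q_1}\psi-C\big(\theta^{-3}K'\lam+\eta'\big)\lam[\psi]_1.
\end{align*}
It remains to choose first $\eta'$ and then $\lam$ small.
\qed

Stopping cylinders of very different sizes may overlap, so summing (\ref{emit2}) requires some care. Fix $\xi_0\in C_0^\infty(Q_3;[0,1])$ with $\xi_0=1$ on $Q_2$. Let $\chi_i\in C_0^\infty(Q_{5\rho_i}(z_i);[0,1])$ and $\tilde\chi_i\in C_0^\infty(Q_{7\rho_i}(z_i);[0,1])$ be rescaled copies of fixed functions, equal to $1$ on $Q_{4\rho_i}(z_i)$ and on $Q_{6\rho_i}(z_i)$, respectively. Put $\zeta_0:=\xi_0^{20}$, and for $k\ge1$ and $i\in I_k$ let
\[
\xi_k:=\prod_{j\in I_k}(1-\chi_j),\qquad\zeta_k:=\zeta_{k-1}\xi_k^{20},\qquad\psi_i:=(\zeta_{k-1}-\zeta_k)\frac{\tilde\chi_i}{\sum_{j\in I_k}\tilde\chi_j},
\]
where $\psi_i:=0$ wherever $\xi_k=1$. Cylinders of the same size have bounded overlap, so $[\xi_k]_{r_k}\le C$. The final member $\zeta$ of the eventually constant sequence $(\zeta_k)$ satisfies
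\begin{equation}\label{part}
\zeta=\zeta_0-\sum_i\psi_i,\qquad\mbox{and}\qquad\zeta=0\quad\mbox{outside}\quad G:=Q_3\setminus\bigcup_iQ_{4\rho_i}(z_i).
\end{equation}
Note that $G\cap Z=\emptyset$. We measure the total size of the stopping cylinders by
\[
A:=\sum_i\alpha_i\rho_i,\qquad\mbox{where}\quad\alpha_i:=a_k(z_i)\ \mbox{ for }i\in I_k,\qquad a_k:=\prod_{l=0}^{k-1}\big(\xi_l+\theta^{(k-l)/2}\big)^{20}.
\]

\begin{lem}\label{lem_part}
If $\theta$ is sufficiently small, then for all $k$ and $i\in I_k$ we have
\begin{equation}\label{part1}
[\psi_i]_{\rho_i}+\sup_{Q_{7\rho_i}(z_i)}\zeta_{k-1}\le C\alpha_i,
\end{equation}
and moreover
\begin{equation}\label{part2}
A\le C\sum_i\rho_i\inf_{Q_{\rho_i}(z_i)}\psi_i+C\lam.
\end{equation}
\end{lem}
\proof
All constants in this proof are independent of $\theta$. For $l<k$, the quantities $r_k|\na\xi_l|$, $r_k^2|\na^2\xi_l|$ and $r_k^2|\xi_{lt}|$, as well as the oscillation of $\xi_l$ on any cylinder of radius $7r_k$, are bounded by
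\[
C\theta^{k-l}\le C\theta^{(k-l)/2}\big(\xi_l+\theta^{(k-l)/2}\big).
\]
Since $\sum_{l<k}\theta^{(k-l)/2}\le1$, the function $a_k$ varies by at most a bounded factor on such a cylinder. By the product rule, $\zeta_{k-1}$ and its correspondingly scaled derivatives are bounded by $Ca_k$. This gives (\ref{part1}).

Call $i\in I_k$ {\em exposed} if $\xi_l(z_i)\ge\theta^{(k-l)/4}$ for all $l<k$. In that case, on $Q_{\rho_i}(z_i)$ we have
\[
\xi_l\ge\big(1-C\theta^{3(k-l)/4}\big)\xi_l(z_i)\qquad\mbox{and}\qquad\xi_l(z_i)+\theta^{(k-l)/2}\le\big(1+\theta^{(k-l)/4}\big)\xi_l(z_i).
\]
For small $\theta$ it follows that $\alpha_i\le C\zeta_{k-1}\le C\psi_i$ on $Q_{\rho_i}(z_i)$.

If $i\in I_k$ is not exposed, then $\xi_l(z_i)<\theta^{(k-l)/4}$ for some $l<k$, and hence $\alpha_i\le C\theta^{5(k-l)}a_l(z_i)$, with $a_0:=1$. If $l\ge1$, then $z_i\in Q_{5r_l}(z_j)$ for some $j\in I_l$, so that $a_l(z_i)\le C\alpha_j$. This cylinder contains at most $C\theta^{-5(k-l)}$ of the points $z_i$, $i\in I_k$. For given $k$ and $j$, these indices thus contribute at most $C\theta^{k-l}\alpha_j\rho_j$ to $A$. Likewise, as $I_k$ has at most $Cr_k^{-5}$ elements, those with $l=0$ contribute at most $Cr_k$, and they occur only if $r_k<\lam$. Summing over $k$ and $j$ gives
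\[
A\le C\sum_i\rho_i\inf_{Q_{\rho_i}(z_i)}\psi_i+C\theta A+C\lam,
\]
which for small $\theta$ implies (\ref{part2}).
\qed

We now fix $\theta$ so that both lemmas hold, and allow constants to depend on it.

\subsection{The energy balance outside the stopping cylinders}

On $G$ the regularization is inactive.

\begin{lem}\label{lem_sink}
If $\lam$ is small, then $\Theta<M$ on $G$.
\end{lem}
\proof
Given $z\in G$, rescale $Q_{M^{-1/2}}(z)$ to $Q_1$, so that $M=1$ and $\Theta\le2$. By (\ref{dens}), (\ref{tail}), (\ref{w6}) and the boundedness of $\na\K$ on $L^6$, we have $\|\na v\|_{L^6(Q_1)}\le C$. Hence $\|H\Theta\|_{L^3(Q_1)}\le C$, and (\ref{rep}) and (\ref{dens}) give $\Theta(0)\le Cr^{1/3}+C\lam r^{-2}$ for all $r\le\frac12$. Choose first $r$ and then $\lam$ small.
\qed

To estimate the energy flux on $G$ we need more than $L^1$ information. We shall obtain it from the following lemma, in which $\|\cdot\|_X:=\|\cdot\|_{L^{3/2}}+\|\cdot\|_{L^{8/7}L^2}$.

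\begin{lem}\label{lem_high}
For each $c_*>0$ there are $\beta(c_*)>0$ and $C(c_*)>0$ such that every bounded $c_*$-supersolution $\vp$ in $Q_4$ with $\int_{Q_r(z)}\vp\le\beta(c_*)r^3$ for all $Q_r(z)\subset Q_4$ satisfies $\|\vp\|_{X(Q_1)}\le C(c_*)$.
\end{lem}
\proof
Here constants may depend on $c_*$ but not on $\beta\le1$. For $\tau\ge1$ let
\[
J(\tau):=1+\sup\Big\{r^{-1}\int_{Q_r(z)}\min\{\vp,\tau r^{-2}\}^2\ \Big|\ Q_{4r}(z)\subset Q_4\Big\},
\]
so that $J(1)\le2$. Take one of these cylinders, rescale it to $Q_1$, and put $\vp_\tau:=\min\{\vp,\tau\}$. Covering $Q_2$ by cylinders of radius $\frac12$ shows that $\int_{Q_2}\vp_\tau^2\le CJ(\tau)$. Testing by a cut-off function, we see that the nonnegative measure $\mu:=(H\vp_\tau+c_*\vp_\tau^2)|_{Q_{3/2}}$ has mass at most $CJ(\tau)$. By (\ref{rep}), for each $\rho\le\frac14$,
\[
\vp_\tau\le C_1\rho^2\M\mu+C_1\beta\rho^{-2}\qquad\mbox{a.e.\ in }Q_1.
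\]
For small $\beta$ we may take $\rho^2=2C_1\beta/\tau$, and find that $\tau^2\le C\beta\M\mu$ a.e.\ on $\{\vp>\tau\}\cap Q_1$. So $\tau^2|\{\vp>\tau\}\cap Q_1|\le C\beta J(\tau)$. Since $\vp_{2\tau}^2\le\vp_\tau^2+3\tau^2\one_{\{\vp>\tau\}}$, this proves that $J(2\tau)\le(1+C\beta)J(\tau)$. If $\beta$ is small, then $J(\tau)\le C\tau^{1/100}$.

On the original cylinder $Q_1$, (\ref{rep}) also gives $\vp_\tau\le\Gamma*\mu+C$, whence $\|\vp_\tau\|_{L^aL^b(Q_1)}\le C(a,b)\tau^{1/100}$ whenever $a,b\ge1$ and $\frac2a+\frac3b>3$. For $(a,b)=(\frac32,\frac32)$ and $(a,b)=(\frac87,2)$, this condition holds even for $(sa,sb)$ with $s:=\frac{21}{20}$. Thus
\[
\|\vp\one_{\{\tau<\vp\le2\tau\}}\|_{L^aL^b(Q_1)}\le2\tau^{1-s}\|\vp_\tau\|^s_{L^{sa}L^{sb}(Q_1)}\le C\tau^{1-s+s/100}.
\]
The exponent is negative, and we sum over $\tau=1,2,4,\dots$
\qed

The mechanical terms on $G$ now turn out to be quadratic in $\lam$.

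\begin{lem}\label{lem_flux}
Let $\lam$ be small, and let $P=Q_R(z)$ be either $Q_3$ or one of the cylinders $Q_{7\rho_i}(z_i)$. Then
\begin{equation}\label{flux}
\int_{P\cap G}\Big\{\frac{|v|^2}{R^2}+\frac{|v|}R\big(|\na v|+\Theta+|h|\big)+|h||\na v|\Big\}\le C\lam^2R.
\end{equation}
\end{lem}
\proof
We may assume that $P$ meets $Q_3$, so that $Q_{16R}(z)\subset Q_{50}$.

{\em Step 1: Truncation by barriers.} The function $W(x,t):=(1-|x|^2)^{-2}(1-t^2)^{-2}$ satisfies $HW\ge-CW^2$ and $W\ge\frac1{16}(1-d(\cdot,0))^{-2}$ in $Q_1$. With $z_i=(x_i,t_i)$, let
\[
W_i(x,t):=\frac1{4\rho_i^2}W\Big(\frac{x-x_i}{2\rho_i},\frac{t-t_i}{4\rho_i^2}\Big)\quad\mbox{in }U_i:=Q_{2\rho_i}(z_i),\qquad W_i:=\infty\quad\mbox{elsewhere}.
\]
For $K\ge256K_0$ put
\[
\vp:=\min\Big\{\frac\Theta{K\lam},\ \min_iW_i\Big\}.
\]
If $K\lam\le1$, then $\vp$ is a bounded $c_*$-supersolution with $c_*$ independent of $K$ and $\lam$.

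Let $Q_r(z')\subset Q_{50}$. In the cases covered by (\ref{dens}) we have $r^{-3}\int_{Q_r(z')}\vp\le C/K$. Otherwise $z'\in Z_k$ and $r<\frac12r_k$. Then $Q_r(z')\subset Q_{3\rho_i/2}(z_i)$ for some $i\in I_k$, so that $\vp\le Cr_k^{-2}$ there and
\[
r^{-3}\int_{Q_r(z')}\vp\le C\min\Big\{\frac1K\Big(\frac{r_k}r\Big)^3,\Big(\frac r{r_k}\Big)^2\Big\}\le CK^{-2/5}.
\]
We fix $K$ so large that both bounds are below $\beta(c_*)$, and require $\lam\le1/K$. For the rest of the proof we rescale $P$ to $Q_1$, scaling $\vp$ like $\Theta$ and keeping the notation. Lemma \ref{lem_high} then gives $\|\vp\|_{X(Q_4)}\le C$. As $\frac{11}{10}<\frac87$, also
\begin{equation}\label{N}
\|N\|_{X(\R^4)}\le C\qquad\mbox{for}\quad N:=\big(\M(\vp^{11/10}\one_{Q_4})\big)^{10/11}.
\end{equation}

{\em Step 2: The part which has been cut off.} Call $i$ {\em maximal} if there is no $j\ne i$ with $d(z_i,z_j)+2\rho_i\le2\rho_j$. Each $U_j$ lies in some $U_i$ with maximal $i$, so $\Theta_b:=\Theta-K\lam\vp\ge0$ vanishes outside these. If $i$ is maximal, then on $U_i$ we have $2\rho_j-d(\cdot,z_j)\le4\rho_i$ and hence $W_j\ge(256\rho_i^2)^{-1}$ for all $j$. By (\ref{emit1}) we obtain $\int_{U_i}\vp\ge c\rho_i^3$, and by H\"older's inequality
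\[
\rho_i^3\le C\rho_i^{1/5}\int_{U_i}\vp^{11/10}.
\]
Let $z'\in G\cap Q_1$ and $r\le1$. Since $d(z',z_i)\ge4\rho_i$, any $U_i$ which meets $Q_r(z')$ satisfies $2\rho_i<r$ and lies in $Q_{3r}(z')\subset Q_4$. From the maximal ones among these, select a disjoint family whose threefold enlargements cover all of them. By (\ref{dens}), $\int_{Q_r(z')}\Theta_b$ is at most $C\lam\sum\rho_i^3$, the sum extending over this family. Using (\ref{dens}) also at $z'$, we arrive at
\begin{equation}\label{cut}
r^{-5}\int_{Q_r(z')}\Theta_b\le C\lam\min\big\{r^{-2},\ r^{1/5}N(z')^{11/10}\big\}.
\end{equation}
The sum of the right side over dyadic $r$ is at most $C\lam N(z')$. In particular,
\begin{equation}\label{cut2}
r^{-4}\int_{Q_r(z')}\Theta\le C\lam\min\{r^{-1},\ rN(z')\}.
\end{equation}

{\em Step 3: Conclusion.} The function $\Theta_b$ vanishes near $G$. The kernel bounds for $\mathcal G$, together with (\ref{cut}), (\ref{cut2}), (\ref{tail}) and (\ref{dens}), show that a.e.\ on $G\cap Q_1$,
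\[
\Theta=K\lam\vp,\qquad|\K\Theta|\le C\lam(N^{1/2}+1),\qquad|\na\K\Theta|\le C\lam\big(|\na\K(\vp\one_{Q_2})|+N+1\big).
\]
Now $\na\K$ is bounded on $X$, and $\omega(Q_1)\le C\eps\le C\lam$. In view of (\ref{N}), therefore,
\[
\big\|(\Theta+|\na v|)\one_G\big\|_{X(Q_1)}+\|v\one_G\|_{L^3(Q_1)}+\|h\|_{L^8L^2(Q_1)}\le C\lam.
\]
H\"older's inequality gives (\ref{flux}) in the rescaled variables, and both sides of (\ref{flux}) scale alike.
\qed

\subsection{A shell without stopping points. Proof of Proposition \ref{prop_eps}}

We can now compare the emitted heat with the mechanical losses.

\begin{lem}\label{lem_shell}
If $\lam$ is sufficiently small, then there is $s\in(1,2)$ such that $\pa Q_s\cap Z=\emptyset$.
\end{lem}
\proof
By Lemma \ref{lem_sink}, $\zeta H\Theta=\zeta q(\Theta,\nas v)$. Testing the first equation in (\ref{conf}) by $\zeta v$ hence gives
\[
\int\zeta H\Theta=\int\Big\{\frac12\zeta_t|v|^2-\big((\D:\nas v+h-\Theta\B)v\big)\cdot\na\zeta-\zeta\langle h,\na v\rangle\Big\}.
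\]
The first derivatives of the nonnegative function $\zeta$ vanish outside $G$. By (\ref{part1}),
\[
|\na\zeta|\le C+C\sum_i\alpha_i\rho_i^{-1}\one_{Q_{7\rho_i}(z_i)}\qquad\mbox{and}\qquad|\zeta_t|\le C+C\sum_i\alpha_i\rho_i^{-2}\one_{Q_{7\rho_i}(z_i)}.
\]
So Lemma \ref{lem_flux} yields
\[
\int\zeta H\Theta\ge-C\lam^2(1+A).
\]
On the other hand, integration by parts and (\ref{small}) show that $\int\zeta_0H\Theta\le C\eps\le C\lam^2$. By (\ref{part}), (\ref{emit2}) and Lemma \ref{lem_part},
\[
\int\zeta H\Theta=\int\zeta_0H\Theta-\sum_i\int\psi_iH\Theta\le C\lam^2-c\lam A+C\eta\lam A.
\]
Choosing $\eta$ and then $\lam$ small, we conclude that $A\le C\lam$.

If $s\in(1,2)$ and $z\in\pa Q_s\cap Z$, then $\zeta_0(z)=1$ and $\zeta(z)=0$, so that
\[
1=\sum_i\psi_i(z)\le C\sum_i\alpha_i\one_{\{|s-d(z_i,0)|<7\rho_i\}}.
\]
The integral of the right side over $s\in(1,2)$ is at most $CA\le C\lam$. For small $\lam$ this inequality therefore fails for some $s$.
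\qed

Inside this shell, a continuity argument forward in time applies.

\medskip
\proofof{Proposition \ref{prop_eps}}
Let $s$ be as in Lemma \ref{lem_shell}, $p:=\frac83$, and $\varrho(z):=\frac1{16}d(z,\pa Q_s)$ for $z\in Q_s$. Applying (\ref{dens}) at a nearest point of $\pa Q_s$ gives $\Phi(z,\varrho(z))\le C\lam$. Put
\[
Y(\tau):=\sup_{z\in Q_s}\varrho(z)^{2-5/p}\,\|\Theta\one_{\{t<\tau\}}\|_{L^p(Q_{\varrho(z)}(z))}.
\]
Then $Y(-s^2)=0$, and $Y$ is continuous because $\Theta$ is bounded.

Fix $z$ and $\tau$, and rescale $Q_{\varrho(z)}(z)$ to $Q_1$. Let $\chi$ be the indicator function of the image of $\{t<\tau\}$. As $\varrho$ is $\frac1{16}$-Lipschitz, a covering argument gives $\|\chi\Theta\|_{L^p(Q_3)}\le CY(\tau)$. Since $\mathcal G$ vanishes for negative times, (\ref{tail}) then implies that $\|\chi\na\K\Theta\|_{L^p(Q_2)}\le C(Y(\tau)+\lam)$. By (\ref{q}) and (\ref{rep}),
\[
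\chi\Theta\le C\,\Gamma*\Big(\big(\Theta^2+|\na\K\Theta|^2+|\na w|^2\big)\chi\one_{Q_2}\Big)+C\lam\qquad\mbox{in }Q_1.
\]
Locally, $\Gamma$ belongs to $L^{8/5}$ and to $L^1L^{8/3}$, so convolution with $\Gamma$ maps both $L^{p/2}(Q_2)$ and $L^4L^1(Q_2)$ to $L^p(Q_1)$. As $\|\na w\|_{L^8L^2(Q_2)}\le\eps\le\lam$, we obtain
\[
Y(\tau)\le C_2\big(\lam+Y(\tau)^2\big)\qquad\mbox{for all }\tau.
\]
If $4C_2^2\lam<1$, then by continuity $Y\le2C_2\lam$ throughout. Since $\varrho(0)\ge\frac1{16}$, the claim follows on fixing $\lam$ small and then $\eps$.
\qed

\section{The singular set}\label{sect5}

By Lemma \ref{lem_app} we can fix a sequence $M\to\infty$ along which $u_M\to u$ weakly-$*$ in $L^\infty W_0^{1,2}$, $v_M\to u_t$ weakly-$*$ in $L^\infty L^2$ and $\Theta_M\to\Theta$ a.e., along which
\begin{equation}\label{conv}
\na\ln\Theta_M\rightharpoonup\na\ln\Theta\quad\mbox{and}\quad\Theta_M^{-1/2}\nas v_M\rightharpoonup\Xi\qquad\mbox{in }L^2(\Om\times(0,\infty)),
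\end{equation}
and along which $\Theta_M$, extended by zero, converges vaguely to a measure $\m$ on $\R^4$. Then
\begin{equation}\label{mass}
\m(\R^3\times I)\le\F_0|I|\qquad\mbox{for every interval }I,
\end{equation}
and
\begin{equation}\label{mom}
u_{tt}=\dv(\D:\nas u_t+\C:\nas u)-\B\na\m\qquad\mbox{in }\mathcal D'(\Om\times(0,\infty)).
\end{equation}
We define
\[
S:=\Big\{z\in\Om\times(0,\infty)\ \Big|\ \limsup_{M\to\infty}\|\Theta_M\|_{L^{8/3}(Q_r(z))}=\infty\mbox{ for all }r>0\Big\}.
\]
This set is relatively closed. For $t<\tm$ the pair $(u,\Theta)$ is the strong solution, and $S$ contains no points with $t<\tm$.

\subsection{Estimating the size of $S$}

In terms of $\m$, Proposition \ref{prop_eps} reads as follows.

\begin{lem}\label{lem_crit}
There is $\eps_1=\eps_1(\D,\B)>0$, and for each $R_0\in(0,1]$ there is $r_*=r_*(R_0,\F_0)>0$, such that $z\notin S$ whenever $Q_{2R_0}(z)\subset\Om\times(0,\infty)$ and, for some $r\in(0,r_*]$,
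\begin{equation}\label{crit}
\m(Q_R(z))\le\eps_1r^{-1/2}R^{7/2}\qquad\mbox{for all }R\ge r.
\end{equation}
\end{lem}
\proof
Take the configurations from Lemma \ref{lem_loc}. Their temperatures vanish outside $Q_{2R_0}(z)$, so up to an absolute factor $\Phi(z,r)$ is determined by finitely many radii $2^nr$. Hence (\ref{crit}) gives $\Phi(z,r)\le C\eps_1\le\eps$ for large $M$, if $\eps_1$ is small. Choose $r_*\le R_0/100$ with $r_*^{1/4}C(R_0,\F_0)\le\eps$, rescale $Q_r(z)$ to $Q_1$, and apply Proposition \ref{prop_eps} for large $M\ge r^{-2}$.
\qed

Two covering arguments now bound $S$.

\begin{lem}\label{lem_size}
Inequality (\ref{length}) holds, and $\mathcal P^3(S)=0$.
\end{lem}
\proof
Fix $t>0$ and a compact $\Om'\subset\Om$, and let $r$ be small. For each $x\in\Om'$ with $(x,t)\in S$, condition (\ref{crit}) fails for some $R(x)\ge r$, and (\ref{mass}) implies that $R(x)^{3/2}\le2\F_0r^{1/2}/\eps_1$. Select disjoint balls $B_{R_j}(x_j)$, $R_j=R(x_j)$, whose fivefold enlargements cover all these $x$. The cylinders $Q_{R_j}(x_j,t)$ with $2^nr\le R_j<2^{n+1}r$ are disjoint and lie in a time interval of length $8\cdot4^nr^2$. Summing over them and using (\ref{mass}), we get
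\[
\eps_12^{5n/2}r^2\sum R_j\le8\cdot4^nr^2\F_0.
\]
So the sum of all $R_j$ is at most $8\eps_1^{-1}\F_0\sum_{n\ge0}2^{-n/2}$. Letting $r\to0$ and exhausting $\Om$ proves (\ref{length}).

Next, by the standard consequences of Vitali's lemma, both sets
\[
\Big\{z\ \Big|\ \limsup_{r\to0}r^{-3}\m(Q_r(z))=\infty\Big\}\qquad\mbox{and}\qquad\Big\{z\ \Big|\ \limsup_{r\to0}r^{-3}\int_{Q_r(z)}\Theta>0\Big\}
\]
are $\mathcal P^3$-null, since $\m$ is locally finite and $\Theta$ is locally integrable. Let $z\in\Om\times(0,\infty)$ lie in neither of them. Then $\sup_{R>0}R^{-3}\m(Q_R(z))<\infty$. So there is $\Lambda\ge1$ such that for each small $r$, the configurations from Lemma \ref{lem_loc} satisfy $\Phi(z,r)\le\Lambda$ for large $M$. We rescale $Q_r(z)$ to $Q_1$, apply Lemma \ref{lem_ui} with $K:=(\Lambda C(\Lambda))^{-1/2}$ and $\tau\ge1$, and let $M\to\infty$. With $\ell_r:=r^{-3}\int_{Q_{2r}(z)}\Theta$, dominated convergence gives
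\[
r^{-3}\m(Q_r(z))\le\tau\ell_r+C'(\Lambda)\big\{\ell_r^2+\ell_r+\tau^{-1/2}\big\}.
\]
Letting $r\to0$ and then $\tau\to\infty$, we find that $r^{-3}\m(Q_r(z))\to0$. Together with (\ref{mass}) this implies (\ref{crit}) for all small $r$, so $z\notin S$.
\qed

In particular, the projection $\Sigma$ of $S$ has Lebesgue measure zero. This removes the defect measure. We use the theorem of Ne\v{c}as that a distribution $f$ on $\Om$ with $\na f\in W^{-1,2}(\Om)$ belongs to $L^2(\Om)$, with $\|f\|_{L^2(\Om)}\le C(\Om)(\|\na f\|_{W^{-1,2}(\Om)}+|\io f|)$ (\cite[Chapter I, \S1]{Tem}).

\begin{lem}\label{lem_sol}
We have $\m=\Theta\,dx\,dt$ in $\Om\times(0,\infty)$ and $\nas u_t=\Theta^{1/2}\Xi$, and $(u,\Theta)$ is an integrable solution of (\ref{0}).
\end{lem}
\proof
Outside $S$ the functions $\Theta_M$ are locally uniformly integrable, so $\m=\Theta\,dx\,dt$ there. For $0\le\vp\in C_0^\infty((0,\infty))$, equation (\ref{mom}) shows that $\int\vp(t)\,\m(\cdot,dt)$ has its gradient in $W^{-1,2}(\Om)$. Hence this measure has an $L^2$ density in $\Om$ and does not charge $\Sigma$. Thus $\m(S)=0$, which proves the first claim. By Scheff\'e's lemma and the energy bound, $\Theta_M\to\Theta$ in $L^1_{loc}(\Om\times[0,\infty))$. Then $\Theta_M^{1/2}\to\Theta^{1/2}$ in $L^2_{loc}$, and (\ref{conv}) gives $\nas u_t=\Theta^{1/2}\Xi\in L^1_{loc}(\bom\times[0,\infty))$.

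The regularity requirements and condition a) in Definition \ref{dw} follow, and b) is a consequence of weak lower semicontinuity and Fatou's lemma. As soon as $\phi'$ vanishes on $[M,\infty)$, the pair $(u_M,\Theta_M)$ satisfies c) with equality. Each term in c) which contains derivatives of the solution is a linear or a nonnegative quadratic expression in one of the two fields in (\ref{conv}), with a coefficient that is a bounded continuous function of $\Theta_M$. The linear terms converge, and the quadratic ones, which stand on the right, are weakly lower semicontinuous. This proves c).
\qed

Since the total entropy production is finite, singular points eventually disappear.

\begin{lem}\label{lem_late}
For each compact $\Om'\subset\Om$, the set $S\cap(\Om'\times(0,\infty))$ is bounded.
\end{lem}
\proof
Suppose that $z_n=(x_n,t_n)\in S$ with $x_n\to x\in\Om$ and $t_n\to\infty$, and fix $R_0\le\frac14$ with $B_{3R_0}(x)\subset\Om$. Along a subsequence, the translates of $u$ and $\m$ by $t_n$ converge weakly-$*$ to some $u_\infty\in L^\infty(\R;W_0^{1,2}(\Om))$ and $\m_\infty$, which again satisfy (\ref{mass}) and (\ref{mom}). By Lemma \ref{lem_sol}, $\nas u_t\in L^2((0,\infty);L^1(\Om))$. So $\pa_t\nas u_\infty=0$, and by Korn's inequality $u_\infty$ is independent of $t$. Therefore $\B\na\m_\infty=\dv(\C:\nas u_\infty)$, and the theorem of Ne\v{c}as gives
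\[
\Big\|\int\vp(t)\,\m_\infty(\cdot,dt)\Big\|_{L^2(\Om)}\le C\int\vp\qquad\mbox{for }0\le\vp\in C_0^\infty(\R).
\]
In particular, $\m_\infty(Q_R(x,0))\le CR^{7/2}$ for $R\le3R_0$. We use this for finitely many dyadic radii, and (\ref{mass}) for $R\ge R_0$. We obtain $C_3>0$ such that for each $r>0$ and all $n\ge n(r)$,
\[
\m(Q_R(z_n))\le C_3R^{7/2}\qquad\mbox{for all }R\ge r.
\]
If $r\le r_*$ and $C_3\le\eps_1r^{-1/2}$, this contradicts Lemma \ref{lem_crit}.
\qed

\subsection{Conclusion. Proofs of Theorem \ref{theo1} and Theorem \ref{theo2}}

It remains to pass from subcritical integrability to smoothness.

\begin{lem}\label{lem_smooth}
Let $x\in\Om$ and $T>0$ be such that $\{x\}\times[0,T]$ does not meet $S$. Then there are a ball $B$ around $x$ and $T'>T$ such that $(u,\Theta)$ is a $C^\infty$ solution of both equations in (\ref{0}) in $B\times[0,T']$.
\end{lem}
\proof
For small $t$, all $\Theta_M$ coincide. By compactness of the segment, there are thus $B$ and $T'>T$ such that $(\Theta_M)$ is bounded in $L^{8/3}(B\times(0,T'))$. Below, all bounds refer to $B\times(0,T')$ and are uniform for large $M$. In each step $B$ is reduced by an arbitrarily small amount.

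For $\chi\in C_0^\infty(B)$, the function $y=\chi u_M$ solves the linear problem in (\ref{lin}) with $|f|+|f_0|\le C(\Theta_M+|u_M|+|v_M|)\one_B$. So if $\Theta_M$ and $v_M$ are bounded in $L^p$, $p\ge2$, then so is $\na v_M$. By the energy bound and the Gagliardo-Nirenberg inequality, $v_M$ then is bounded in $L^{5p/3}$. Iterating from the exponent $2$, we see that an $L^p$ bound for $\Theta_M$ implies an $L^p$ bound for $\na v_M$, and hence an $L^{p/2}$ bound for $H\Theta_M$.

Local estimates for the heat equation then bound $\Theta_M$ in $L^{\tilde p}$ for all $\tilde p\le\infty$ with $\frac1{\tilde p}>\frac2p-\frac25$. Since $\frac83>\frac52$, finitely many steps give an $L^\infty$ bound. For large $M$ we thus have $H\Theta_M=q(\Theta_M,\nas v_M)$ in $B\times(0,T')$, with $\na v_M$ bounded in $L^p$ and $\Theta_M$ bounded in $W_p^{2,1}$ for all $p<\infty$.

Applying the same two linear estimates to spatial difference quotients, we find inductively that $\na^{k+1}v_M$ is bounded in $L^p$ and $\na^k\Theta_M$ is bounded in $W_p^{2,1}$, for all $k$ and $p<\infty$. The equations then bound all time derivatives. Hence $(u_M,\Theta_M)$ converges in $C^\infty$, and the claim follows.
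\qed

\proofof{Theorem \ref{theo1}}
By Lemma \ref{lem_sol}, $(u,\Theta)$ is a global integrable solution, and it extends the strong one. Part i) is Lemma \ref{lem_size}. Part ii) follows from Lemma \ref{lem_late}, because $S$ is relatively closed and contained in $\{t\ge\tm\}$. If $\limsup_{r\to0}r^{-3}\int_{Q_r(z)}\Theta<\eps_1$, then Lemma \ref{lem_sol} and (\ref{mass}) give (\ref{crit}) for small $r$, which proves iii). Part iv) results from the definition of $S$, Fatou's lemma and Lemma \ref{lem_smooth}. Finally, $\Sigma$ is a null set by i) and relatively closed by ii), and iv) applies to every $x\in\Om\setminus\Sigma$ and every $T>0$.
\qed

\proofof{Theorem \ref{theo2}}
The set $S$ has no points with $t<\tm$. So if $x\in\Om$ and $(x,\tm)\notin S$, then by Lemma \ref{lem_smooth} the temperature is bounded near $(x,\tm)$. The claim thus follows from (\ref{length}) with $t=\tm$.
\qed

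\end{document}
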